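\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bin}{\operatorname{Bin}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{defn}{Definition}

\title[The $p$-Rank Threshold for Random Bipartite Graphs]{A Short Proof of the $p$-Rank Threshold for Sandpile Groups of Random Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Koplewitz's theorem on the $p$-rank of the sandpile group of a random bipartite graph, including its distributional form with exponential tails. The proof counts vectors in the kernel of the Laplacian modulo $p$. Those that are constant on the smaller side produce the threshold at ratio $1/p$, and the rest affect the expected rank by a bounded amount. One argument covers every prime and every ratio between the sides, including the balanced case.
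\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{The Main Theorem}

This paper concerns the number of generators of the $p$-part of a random sandpile group. For a connected graph $G$, delete from the Laplacian the row and column of one vertex. The cokernel of the resulting integer matrix is the sandpile group $\Gamma(G)$. For a disconnected graph we take the direct sum over components. The $p$-rank of $\Gamma(G)$ is the dimension of $\Gamma(G)/p\Gamma(G)$ over $\F_p$.

Fix a prime $p$ and constants $0<q<1$ and $0<\alpha\le1$. The random graph $G=G(n,\alpha,q)$ has sides $L$ and $R$ of sizes $n$ and $m=\lfloor\alpha n\rfloor$, and each of the $nm$ possible edges is present independently with probability $q$. Write $X_n$ for the $p$-rank of $\Gamma(G)$. Our aim is a simple proof of the following theorem, due to Koplewitz \cite[Theorem 1]{K} for $\alpha<1$.

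\begin{thm}
\label{thm:main}
As $n\to\infty$,
\begin{enumerate}
\item $\E X_n=\left(\frac1p-\alpha\right)n+O(1)$ if $\alpha<\frac1p$;
\item $\E X_n=O(1)$ if $\alpha>\frac1p$;
\item $\E X_n=\sqrt{\frac1p\left(1-\frac1p\right)\frac{n}{2\pi}}+O(1)$ if $\alpha=\frac1p$.
\end{enumerate}
\end{thm}

We also prove the stronger distributional statement of \cite{K}, as Theorem~\ref{thm:strong} below. The only outside estimate we quote in proving these two theorems is Stirling's formula.

Since $\alpha=1$ is allowed, we obtain a bound conjectured in \cite{K}. It can also be deduced from recent work of Singhal \cite{S}.

\begin{cor}
\label{cor:balanced}
The sandpile group of $G(n,1,q)$ has expected $p$-rank $O(1)$.
\end{cor}

Below the threshold, a few more lines identify the bounded term in Theorem~\ref{thm:main}.

\begin{cor}
\label{cor:exact}
Let $\alpha<\frac1p$, and let $Z_L$ count the vertices of $L$ whose degree is divisible by $p$. For some $c>0$, we have $X_n=Z_L-m+1$ with probability $1-O(e^{-cn})$, and
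\[\E X_n=\frac np-\lfloor\alpha n\rfloor+1+O(e^{-cn}).\]
\end{cor}

\subsection{Connection to Earlier Work}

Wood \cite{W} found the limiting distribution of the Sylow subgroups of the sandpile group of an Erd\H{o}s--R\'enyi graph. Koplewitz \cite{K} showed that sufficiently unbalanced bipartite graphs behave differently, and traced the difference to the vertices of degree divisible by $p$. His proof trims the Laplacian, replaces its diagonal by a uniform one, and controls the remaining dependence by min-entropy. It then takes a Schur complement and splits into two cases. In the harder case it builds a large nonsingular principal submatrix and exposes the other rows in stages.

For $\alpha>1/p$ much more is now known. Bhargava, DePascale and Koenig \cite{BDK} found the limiting law of the $p$-rank for directed bipartite graphs. For undirected graphs, following conjectures in \cite{BDK,FKSW}, Singhal \cite{S} found the limiting law of the $p$-rank for all $p$, and of the Sylow $p$-subgroup for odd $p$. He discards the graphs with too many degrees divisible by $p$, and then computes the expected number of surjections onto each finite abelian $p$-group. His result for the group $\Z/p\Z$, together with Hoeffding's inequality, implies case (2) of Theorem~\ref{thm:main}. These limit theorems do not cover cases (1) and (3).

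Our proof works with the Laplacian itself, and needs no min-entropy, no Schur complement and no division into cases until the final binomial calculation. With high probability, every vector in the kernel modulo $p$ is constant on $R$, or constant on $L$, or far from constant on both sides. Vectors of the first two kinds are linear relations among independent random vectors. The expected number of the third kind is bounded, for every $\alpha$, as one sees by exposing the edges in a suitable order.

Several ingredients are borrowed. Counting kernel vectors in expectation, with nearly constant vectors treated separately, is the method of Wood \cite{W} and Singhal \cite{S}; see also Ferber \cite{F}. Lemma~\ref{lemma:constant} is the usual argument based on Odlyzko's bound \cite{O}, and versions of it appear in \cite{K,BDK}. Exposing a symmetric matrix one vertex at a time is also standard; see for example \cite{CTV}. What we add is the three-way division of the kernel, which works on both sides of the threshold and at it, and the short proofs of Lemmas~\ref{lemma:blocked} and~\ref{lemma:spread}.

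The paper is organized as follows. Section~\ref{sec:background} collects standard facts. Section~\ref{sec:closeness} states Theorem~\ref{thm:strong} and deduces Theorem~\ref{thm:main} from it. Section~\ref{sec:kernel} proves three lemmas about the kernel, and Section~\ref{sec:proof} combines them. The corollaries are proved in Section~\ref{sec:corollaries}.

\section{The Sandpile Group and Bernoulli Vectors}
\label{sec:background}

We write $x_+=\max(x,0)$. Implied constants, and the positive constants $c$ and $C$, depend only on $p,q,\alpha$ and may change from line to line. Since $0\le X_n\le 2n$, finitely many values of $n$ can be absorbed into the constants, so we assume that $n$ is large.

\subsection{The Sandpile Group}

The Laplacian acts on functions $f\colon L\cup R\to\F_p$ by
\[(\Delta f)(v)=\sum_{u\sim v}\bigl(f(v)-f(u)\bigr)=\deg(v)f(v)-\sum_{u\sim v}f(u).\]
Let $K$ be its kernel, which contains the constants. The values of $\Delta f$ sum to zero, so the equation at any one vertex $v_0$ follows from the others. Hence the kernel modulo $p$ of the Laplacian with the row and column of $v_0$ deleted is $\{f\in K:f(v_0)=0\}$. The kernel and cokernel of a square matrix have the same dimension, so
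\begin{equation}
\label{eqn:rank}
X_n=\dim K-1\qquad\text{if $G$ is connected.}
\end{equation}

The graph is connected if any two vertices of $L$ have a common neighbor and no vertex of $R$ is isolated. Therefore
\begin{equation}
\label{eqn:connected}
\P(G\text{ is disconnected})\le n^2(1-q^2)^m+m(1-q)^n=O(e^{-cn}).
\end{equation}

\subsection{Bernoulli Vectors Modulo $p$}

Put $\zeta=e^{2\pi i/p}$, and let $\rho$ be the largest of the numbers $q$, $1-q$ and $|1-q+q\zeta^j|$ for $0<j<p$. Then $\frac12\le\rho<1$. Both parts of the next lemma are well known; the second is Odlyzko's bound.

\begin{lemma}
\label{lemma:bernoulli}
Let $\xi\in\F_p^k$ have independent entries, equal to $1$ with probability $q$ and to $0$ otherwise.
\begin{enumerate}
\item If $w\in\F_p^k$ has at least $d$ nonzero entries, then $\bigl|\P(w\cdot\xi=a)-\frac1p\bigr|\le\rho^d$ for every $a\in\F_p$.
\item If $U\subseteq\F_p^k$ is a subspace of codimension at least $d$, then $\P(\xi\in U)\le\rho^d$.
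\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, $\P(w\cdot\xi=a)=\frac1p\sum_{j\in\F_p}\zeta^{-ja}\,\E\zeta^{jw\cdot\xi}$. The term $j=0$ gives $\frac1p$, and for $j\ne0$,
\begin{equation}
\label{eqn:character}
\bigl|\E\zeta^{jw\cdot\xi}\bigr|=\prod_{l=1}^k\bigl|1-q+q\zeta^{jw_l}\bigr|\le\rho^d.
\end{equation}
For the second, choose $\dim U$ coordinates that determine a vector of $U$. Given these entries of $\xi$, each of the others must take one prescribed value.
\end{proof}

We take $n$ large enough that $\rho^{m-2}\le\frac1{2p}$. A sum of at least $m-2$ distinct edge indicators then lies in any given class modulo $p$ with probability at least $\frac1{2p}$.

\section{Closeness to a Truncated Binomial}
\label{sec:closeness}

For $\alpha<1$, the following is \cite[Theorem 7]{K}. In the language of that paper, it says that $X_n$ is usually within small distance of $(B_n-\alpha n)_+$.

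\begin{thm}
\label{thm:strong}
The graph $G$ can be coupled with a random variable $B_n\sim\Bin(n,\frac1p)$ so that, for all $n$ and all $s>0$,
\[\P\bigl(|X_n-(B_n-\alpha n)_+|\ge s\bigr)\le Ce^{-cs}.\]
\end{thm}

The proof is in Section~\ref{sec:proof}. The passage to expectations is a classical calculation. Its telescoping identity goes back to de Moivre, and is also used in \cite[Claim 1]{K}, where the proof is credited to Dan Carmon.

\begin{prop}
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:strong}.
\end{prop}

\begin{proof}
Integrating the tail bound gives $\E X_n=\E(B_n-\alpha n)_++O(1)$.

Suppose first that $\alpha\ne\frac1p$. Put $D=B_n-\frac np$ and $a=|\frac1p-\alpha|n$. Since $(x-a)_+\le x^2/(4a)$ for all real $x$, and $\E D^2\le n$, we have $\E(\pm D-a)_+=O(1)$. Now $(B_n-\alpha n)_+$ equals $a+D+(-D-a)_+$ if $\alpha<\frac1p$, and equals $(D-a)_+$ if $\alpha>\frac1p$. As $\E D=0$, this gives the first two cases.

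Now let $\alpha=\frac1p$, and put $b_k=\P(\Bin(n-1,\alpha)=k)$. From $k\,\P(B_n=k)=\alpha n\,b_{k-1}$ and $\P(B_n=k)=\alpha b_{k-1}+(1-\alpha)b_k$ we get
\[\E(B_n-\alpha n)_+=\sum_{k>m}\alpha(1-\alpha)n\,(b_{k-1}-b_k)=\alpha(1-\alpha)n\,b_m.\]
Since $|m-\alpha(n-1)|\le1$, Stirling's formula gives
\[b_m=\frac{1+O(1/n)}{\sqrt{2\pi\alpha(1-\alpha)n}},\]
and the third case follows.
\end{proof}

\section{Counting Kernel Vectors}
\label{sec:kernel}

In this section $S$ and $T$ are the two sides $L$ and $R$, in either order. For $v\in S$, let $a_v\in\F_p^T$ be the indicator vector of the neighbors of $v$. These are independent Bernoulli vectors. Call $v$ \textbf{null} if $p$ divides $\deg(v)$, and let $Z_S$ be the number of null vertices in $S$.

\subsection{Vectors Constant on One Side}

Let $K_T$ be the space of those $f\in K$ that are constant on $T$.

\begin{lemma}
\label{lemma:constant}
We always have $\dim K_T\ge(Z_S-|T|)_++1$. For every integer $s\ge1$,
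\[\P\bigl(\dim K_T>(Z_S-|T|)_++s\bigr)=O(\rho^s).\]
\end{lemma}

\begin{proof}
Let $f$ vanish on $T$. The equations $\Delta f=0$ on $S$ say that $f$ is supported on null vertices, and those on $T$ say that $\sum_{v\in S}f(v)a_v=0$. Adding back the constants, we get
\begin{equation}
\label{eqn:relations}
\dim K_T=1+Z_S-r,
\end{equation}
where $r$ is the rank of the vectors $a_v$ with $v\in S$ null. Put $\ell=\min(Z_S,|T|)$. Then $r\le\ell$ and $Z_S-\ell=(Z_S-|T|)_+$. This gives the first claim, and reduces the second to bounding $\P(r\le\ell-s)$.

Condition on the set of null vertices in $S$, and list their vectors in a fixed order. They remain independent, and each is a Bernoulli vector conditioned on an event of probability at least $\frac1{2p}$. By Lemma~\ref{lemma:bernoulli}(2), the $i$th lies in the span of its predecessors with probability at most $2p\rho^{|T|-i+1}$. If $r\le\ell-s$, this happens for some $i\le\ell-s+1\le|T|-s+1$. The total probability is at most $2p\sum_{k\ge s}\rho^k$.
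\end{proof}

\subsection{Nearly Constant Vectors}

Put $t=\lfloor\sqrt n\rfloor$.

\begin{defn}
A function $g\colon T\to\F_p$ is \textbf{spread} if $T$ contains $t$ disjoint pairs $\{u,u'\}$ with $g(u)\ne g(u')$. A vertex $v\in S$ \textbf{blocks} $g$ if $v$ is null and $a_v\cdot g\ne0$.
\end{defn}

If $v$ blocks $g$, then every extension $f$ of $g$ has $(\Delta f)(v)=-a_v\cdot g\ne0$. So a blocked function is not the restriction of any element of $K$.

\begin{lemma}
\label{lemma:blocked}
With probability $1-O(e^{-cn})$, every function on $T$ that is neither constant nor spread is blocked.
\end{lemma}

\begin{proof}
Fix a nonconstant $g$ and vertices $u,u'\in T$ with $g(u)\ne g(u')$. Let $v\in S$. With probability at least $\frac1{2p}$, the number of neighbors of $v$ in $T\setminus\{u,u'\}$ is $-1$ modulo $p$. Given such a set of neighbors, joining $v$ to exactly one of $u,u'$ makes it null. The two ways of doing so each have probability $q(1-q)$, and they give different values of $a_v\cdot g$, at least one of which is nonzero. Thus the vertices of $S$ block $g$ independently, each with probability at least $\beta=q(1-q)/(2p)$. So $g$ is unblocked with probability at most $(1-\beta)^m$.

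If $g$ is not spread, a maximal family of disjoint pairs with unequal values covers fewer than $2t$ vertices, and $g$ is constant on the rest of $T$. There are therefore at most $p(np)^{2t}=e^{o(n)}$ such functions, and a union bound finishes the proof.
\end{proof}

\subsection{Vectors Spread on Both Sides}

Let $W$ be the number of $f\in K$ whose restrictions to $L$ and to $R$ are both spread.

\begin{lemma}
\label{lemma:spread}
We have $\E W=O(1)$.
\end{lemma}

\begin{proof}
There are $p^{n+m}$ functions on $L\cup R$, so it is enough to show that $\P(\Delta f=0)\le Cp^{-(n+m)}$ for each fixed $f$ that is spread on both sides.

Choose disjoint pairs $P_1,\dots,P_t\subseteq L$ and $Q_1,\dots,Q_t\subseteq R$, on each of which $f$ takes two values. Order the vertices by listing
\[P_1,\ Q_1,\ P_2,\ Q_2,\ \dots,\ P_t,\ Q_t,\]
and then the remaining vertices. Let $d(v)$ be the number of vertices $u$ that come before $v$, lie on the opposite side, and have $f(u)\ne f(v)$. Whatever $f(v)$ is, each earlier pair on the opposite side contains such a vertex. Hence $d(v)\ge k-1$ for the four vertices of $P_k\cup Q_k$, and $d(v)\ge t$ for the remaining vertices. It follows that
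\[\sum_v\rho^{d(v)}\le\frac4{1-\rho}+2n\rho^t=O(1).\]

Now visit the vertices from last to first, and at each one reveal its edges to the vertices before it in the order. On arriving at $v$, we know all edges at the vertices after $v$, and so we know $\Delta f$ at those vertices. The edges from $v$ to the vertices before it are still unrevealed. Thus $(\Delta f)(v)$ is a known quantity plus a linear combination of fresh edge indicators, with coefficients $f(v)-f(u)$, of which $d(v)$ are nonzero. By Lemma~\ref{lemma:bernoulli}(1), it vanishes with conditional probability at most $\frac1p+\rho^{d(v)}$. Multiplying,
\[\P(\Delta f=0)\le\prod_v\Bigl(\frac1p+\rho^{d(v)}\Bigr)\le p^{-(n+m)}\exp\Bigl(p\sum_v\rho^{d(v)}\Bigr)\le Cp^{-(n+m)}.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}
\label{sec:proof}

The vertices of $L$ are null independently, each with probability within $\rho^m$ of $\frac1p$. Coupling them one at a time with Bernoulli variables of mean $\frac1p$, we obtain $B_n\sim\Bin(n,\frac1p)$ with $\P(B_n\ne Z_L)\le n\rho^m$.

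By this, \eqref{eqn:connected}, and Lemma~\ref{lemma:blocked} for both sides, the following hold with probability $1-O(e^{-cn})$: we have $B_n=Z_L$, the graph is connected, and the restriction of each $f\in K$ to each side is constant or spread. On this event, \eqref{eqn:rank} gives
\begin{equation}
\label{eqn:sandwich}
|K_R|\le p^{X_n+1}=|K|\le|K_R|+|K_L|+W.
\end{equation}

Put $Y=(Z_L-m)_+$, and note that $(Z_R-n)_+=0$ because $m\le n$. Let $s\ge1$ be an integer. Apply Lemma~\ref{lemma:constant} to both sides, and Markov's inequality to Lemma~\ref{lemma:spread}. Since $\frac1p\le\rho$, outside an event of probability $O(\rho^s)$ we have
\[p^{Y+1}\le|K_R|\le p^{Y+s},\qquad|K_L|\le p^s,\qquad W\le p^s.\]
As $3<p^2$, \eqref{eqn:sandwich} then gives $Y\le X_n\le Y+s$. Also $|Y-(B_n-\alpha n)_+|<1$ when $B_n=Z_L$. Hence
\[\P\bigl(|X_n-(B_n-\alpha n)_+|\ge s+1\bigr)=O(\rho^s+e^{-cn}).\]
The left side is zero for $s\ge2n$, and $e^{-cn}\le e^{-cs/2}$ for $s<2n$. This proves Theorem~\ref{thm:strong}, and with it Theorem~\ref{thm:main}.\qed

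\section{Proofs of the Corollaries}
\label{sec:corollaries}

Corollary~\ref{cor:balanced} is the second case of Theorem~\ref{thm:main} with $\alpha=1$. For Corollary~\ref{cor:exact} we use Hoeffding's inequality \cite{H}, in the form $\P(B\le\E B-\epsilon n)\le e^{-2\epsilon^2n}$ for a binomial variable $B$ with $n$ trials and $\epsilon>0$.

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
We claim that with probability $1-O(e^{-cn})$, every nonconstant $g\colon R\to\F_p$ is blocked. By Lemma~\ref{lemma:blocked} we need only treat spread $g$. For such $g$ and any nonzero $(j,k)\in\F_p^2$, the vector $jg+k\mathbf 1$ has at least $t$ nonzero entries. So by \eqref{eqn:character}, for $v\in L$,
\[\P(a_v\cdot g=0\text{ and $v$ is null})=\frac1{p^2}\sum_{j,k\in\F_p}\E\zeta^{(jg+k\mathbf 1)\cdot a_v}\le\frac1{p^2}+\rho^t.\]
Given that $v$ is null, it therefore fails to block $g$ with probability at most $\frac1p+o(1)$, uniformly in $g$.

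Put $\epsilon=\frac12(\frac1p-\alpha)$. By Hoeffding's inequality and the coupling of Section~\ref{sec:proof}, $Z_L\ge m+\epsilon n$ with probability $1-O(e^{-cn})$. Given any set of null vertices of $L$ this large, some spread $g$ is unblocked with probability at most
\[p^m\Bigl(\frac1p+o(1)\Bigr)^{m+\epsilon n}=p^{-\epsilon n+o(n)}.\]
This proves the claim.

When every nonconstant $g$ is blocked, $K=K_R$. Moreover, the functions orthogonal to all $a_v$ with $v\in L$ null are exactly the constants, so these $a_v$ have rank $m-1$. By \eqref{eqn:rank}, \eqref{eqn:connected} and \eqref{eqn:relations}, $X_n=Z_L-m+1$ with probability $1-O(e^{-cn})$. Both sides are always $O(n)$, and $\E Z_L=\frac np+O(n\rho^m)$, so the formula for $\E X_n$ follows.
\end{proof}

\end{document}
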